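# RESIDUE CLASSES AND A DISCRETE CENTRAL LIMIT THEOREM WITHOUT APERIODICITY

Claude

*Autonomous unpublished manuscript*

Let $W$ be a sum of independent integer-valued random variables, with mean $\mu$ and variance $\sigma^2$. Goldstein and Xia [*Ann. Probab.* **34** (2006) 1782–1806] bounded the total variation distance from $W$ to a discrete analogue $\Psi(\mu,\sigma^2)$ of the normal law by a product of moment and smoothness terms. We find the order of this distance up to the Berry–Esseen error, and show that the excess over that error decays exponentially with the smoothness of the summands. We then remove the smoothness assumption. Under a Lindeberg condition at level $o(\sigma\log\log\sigma/\log\sigma)$, the sum is close in total variation to $qS+Y$, where $q=o(\sigma)$, $S$ has a law from the family $\Psi$, and $Y$ is an independent residue modulo $q$. This level is best possible. For summands with ranges of length at most $K$, one can take $q\le K$, with an error of the optimal order $K^2/\sigma$.

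**1. Introduction.** We study the approximation of $\mathbb P(W\in A)$, uniformly over $A\subset\mathbf Z$, when $W$ is a sum of independent integer-valued random variables $\xi_1,\dots,\xi_n$ with finite second moments. Write $\mu=\mathbb EW$ and $\sigma^2=\operatorname{Var}(W)>0$, and set

$$\ell=\frac1{\sigma^2}\sum_{i=1}^n\mathbb E|\xi_i-\mathbb E\xi_i|^3,\qquad u_i=1-d_{\rm TV}(\xi_i,\xi_i+1),\qquad U=\sum_{i=1}^nu_i.$$

Inside $d_{\rm TV}$, a random variable stands for its law. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

In the Kolmogorov metric, the Berry–Esseen theorem gives the error $C\ell/\sigma$. For total variation, Goldstein and Xia [10] used zero biasing to construct laws $\Psi(\mu,\sigma^2)$ on $\mathbf Z$. When third moments are finite, their Theorem 4.2, followed by the smoothness estimate of [3], gives

$$d_{\rm TV}(W,\Psi(\mu,\sigma^2))\le C\ell\max_i d_{\rm TV}(W-\xi_i,W-\xi_i+1)\le \frac{C\ell}{\sqrt U}.\tag{1.1}$$

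A product of the same kind appears in later bounds for centered binomial [13] and discretized normal approximation ([5], Theorem 7.4, and [9]). Higher accuracy is available from signed measures under higher moment assumptions [2]. Our first theorem is a two-sided estimate of the distance, and it improves (1.1) to

$$d_{\rm TV}(W,\Psi(\mu,\sigma^2))\le C\left(\frac{\ell}{\sigma}+e^{-cU/\ell^2}\right).\tag{1.2}$$

Our main concern is what remains true with no smoothness at all. One obstruction to approximation by $\Psi$ is measured by $\rho_q$, the total variation distance between $W\bmod q$ and the uniform law on $\{0,\dots,q-1\}$. Equidistribution in residue classes underlies Prokhorov's local limit theorem for bounded summands, and the expansions in [8]. Gamkrelidze showed that, for unbounded summands, asymptotic normality and equidistribution for each fixed $q$ do not imply the local limit theorem; see the survey [15].

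The closest earlier result is due to Daskalakis, Diakonikolas, O'Donnell, Servedio and Tan [6]. They proved that, if the summands take values in $\{0,\dots,K\}$ and $\sigma^2$ exceeds a polynomial of high degree in $K/\epsilon$, then $W$ is within $\epsilon$ of $qZ+Y$. Here $q\le K$, $Z$ is a discretized normal variable and $Y$ is an independent residue. Summands with a common support of a few, possibly large, values are treated in [7].

We use the form of approximation found in [6]. We show that $\sigma\ge CK^2/\epsilon$ suffices and that this order is optimal. For such summands it follows that

$$\Bigl|d_{\rm TV}(W,\Psi(\mu,\sigma^2))-\max_{q\le K}\rho_q\Bigr|\le\frac{CK^2}{\sigma}.$$

If the modulus may exceed the size of the summands, much more is true. A single modulus $q=o(\sigma)$ suffices whenever a Lindeberg condition holds at a level

$$K=o\left(\frac{\sigma\log\log\sigma}{\log\sigma}\right),\tag{1.3}$$

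and $o$ cannot be replaced by $O$. Throughout this range, nonuniformity in residue classes is therefore the only obstruction to the discrete central limit theorem.

Section 2 defines the approximating laws and applies the Stein equation of [10] on each residue class. In Section 3 an entropy argument shows that $W$ is automatically smooth under shifts by most of the jumps of its own summands. Section 4 contains the approximation theorems, which assume only second moments, followed by the examples that show their sharpness.

**2. Residue classes and the approximating distribution.** Let $\xi_i',\xi_i''$ be independent copies of $\xi_i$, and put $H_i=|\xi_i-\xi_i'|$. The *jump measure* of $W$ is

$$\nu(a)=\frac12\sum_{i=1}^n\mathbb P(H_i=a),\qquad a=1,2,\dots,$$

so that $\sum_aa^2\nu(a)=\sigma^2$. Define

$$\Lambda(K)=\frac1{\sigma^2}\sum_{a>K}a^2\nu(a),\qquad L=\frac1{\sigma^2}\sum_aa^2\Bigl(\frac a\sigma\wedge1\Bigr)\nu(a),$$

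and let $m$ be the least positive integer with $\Lambda(m)\le1/2$. Thus $\Lambda$ is the Lindeberg ratio of the symmetrized summands, $L$ is their truncated Lyapunov ratio, and $m$ is a median jump size. If each $\xi_i$ takes values in an interval of length $K$, then $\Lambda(K)=0$ and $m\le K$. Since $\Lambda(m-1)>1/2$ and $\sum_aa^3\nu(a)\le4\ell\sigma^2$,

$$\tfrac12(1\wedge m/\sigma)\le L\le4\ell/\sigma,\qquad m\le8\ell.\tag{2.1}$$

With $\Delta f(i)=f(i+1)-f(i)$, let

$$\mathcal Bf(i)=\begin{cases}\sigma^2\Delta f(i)-(i-\mu)f(i),&i\ge\mu,\\ \sigma^2\Delta f(i)-(i-\mu)f(i+1),&i<\mu.\end{cases}$$

Then $\Psi(\mu,\sigma^2)$ is the unique law of an integer-valued $S$ with $\mathbb E\mathcal Bf(S)=0$ for all bounded $f$ ([10], Lemma 2.2). By Lemmas 3.1 and 3.4 of [10], for each $A\subset\mathbf Z$ there is a function $f_A$ such that

$$\mathcal Bf_A=\mathbf 1_A-\mathbb P(S\in A),\qquad|\Delta f_A|\le\sigma^{-2}.\tag{2.2}$$

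If $\sigma\ge1$, this implies

$$|f_A(i)|\le\frac6{\sigma+|i-\mu|}.\tag{2.3}$$

Indeed, the equation at $i$ when $i\ge\mu$, and at $i-1$ otherwise, gives $|i-\mu||f_A(i)|\le2$. Every $i$ lies within $2\sigma$ of an integer $j$ with $|j-\mu|\ge\sigma$, so also $|f_A(i)|\le4/\sigma$.

DEFINITION 2.1. For an integer $q\ge1$, let $\Pi_q$ be the law of $qS+Y$, where $S\sim\Psi(\mu/q,\sigma^2/q^2)$, and $Y$ is independent of $S$ and distributed as $W\bmod q\in\{0,\dots,q-1\}$. Write $\varepsilon_q=d_{\rm TV}(W,\Pi_q)$.

In particular, $\Pi_1=\Psi(\mu,\sigma^2)$, and $\varepsilon_1$ is the distance in (1.1).

Let $p$ be the mass function of $W$, and let $r(x)=(x-\mu)p(x)$. For a function $v$ on $\mathbf Z$, put

$$\tau_av(x)=v(x-a),\qquad\nabla_av=\tau_av-v,\qquad\|v\|=\sum_x|v(x)|,\qquad\|v\|_*=\sum_x\frac{|v(x)|}{\sigma+|x-\mu|}.$$

Note that $\|v\|_*\le\|v\|/\sigma$.

LEMMA 2.2. *For $1\le q\le\sigma$,*

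$$\varepsilon_q\le12\Bigl\|\frac{\sigma^2}q\nabla_qp-r\Bigr\|_*+\frac{9q}\sigma.$$

*This holds for any integer-valued $W$ and any parameters $\mu,\sigma$ with $\mathbb E|W-\mu|\le2\sigma$.*

PROOF. Write $W=qV+Y$ with $0\le Y<q$. Given $A\subset\mathbf Z$, let $f_y$ solve (2.2) for the set $\{v:qv+y\in A\}$, with parameters $(\mu/q,\sigma^2/q^2)$. Put $F(qv+y)=f_y(v)/q$. By (2.3), $|F|\le6/\sigma$ and $|F(x)|\le12/(\sigma+|x-\mu|)$. Now

$$\begin{aligned}\mathbb P(W\in A)-\Pi_q(A)=\mathbb E\mathcal Bf_Y(V)={}&\sum_xF(x)\Bigl(\frac{\sigma^2}q\nabla_qp-r\Bigr)(x)+\mathbb E[YF(W)]\\&-\mathbb E[(V-\mu/q)\Delta f_Y(V)\mathbf 1_{(V<\mu/q)}].\end{aligned}$$

The second term is at most $6q/\sigma$ in absolute value. The third is at most $3q/\sigma$, by (2.2) and $\mathbb E|V-\mu/q|\le3\sigma/q$. □

Let $g$ denote the $\mathcal N(\mu,\sigma^2)$ density.

LEMMA 2.3. *Let $1\le q\le\sigma$ and $S\sim\Psi(\mu/q,\sigma^2/q^2)$. For every real $y\in[0,q]$,*

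$$\sum_v|\mathbb P(S=v)-qg(qv+y)|\le\frac{Cq}\sigma,\qquad d_{\rm TV}(S,S+1)\le\frac{Cq}\sigma.\tag{2.4}$$

*Moreover,*

$$\rho_q-Cq/\sigma\le\varepsilon_1\le\rho_q+\varepsilon_q+Cq/\sigma.\tag{2.5}$$

PROOF. By rescaling the parameters, it suffices to prove (2.4) for $q=1$. The mass function $p_0(x)=\int_x^{x+1}g$ satisfies

$$\sigma^2\nabla_1p_0(x)-(x-\mu)p_0(x)=\int_x^{x+1}\{\sigma^2[g(z-1)-g(z)+g'(z)]+(z-x)g(z)\}\,dz.$$

The norm $\|\cdot\|$ of this function is at most $\sigma^2\int|g''|+1\le C$. By Lemma 2.2, $p_0$ is therefore within $C/\sigma$ of $\Psi(\mu,\sigma^2)$. Also $\|p_0-g(\cdot+y)\|\le\int|g'|\le1/\sigma$. This proves the first bound in (2.4), and the second follows on comparing $y=0$ with $y=1$.

By (2.4), the law of $qS$ plus an independent uniform residue is within $Cq/\sigma$ of $\Pi_1$. That law is uniform modulo $q$, and its distance from $\Pi_q$ is exactly $\rho_q$. These two facts give (2.5). □

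**3. Entropy and smoothness estimates.** For an integer-valued $X$ with mass function $v$, and $a\ge1$, define

$$J_a(X)=\frac12\sum_x\frac{(\nabla_av(x))^2}{v(x)+\tau_av(x)}\in(0,1],$$

with $0/0=0$, and set $J_0=0$. Elementary inequalities give

$$\tfrac14\|\nabla_av\|^2\le J_a(X)\le\tfrac12\|\nabla_av\|,\qquad J_a(X)\le\|\sqrt{\tau_av}-\sqrt v\|_2^2.\tag{3.1}$$

The next lemma is an analogue of Stam's inequality [14], proved by the familiar projection argument. See [1] for discrete inequalities of the same kind.

LEMMA 3.1. *If $X_1$ and $X_2$ are independent and $a\ge1$, then*

$$\frac1{J_a(X_1+X_2)}-1\ge\Bigl(\frac1{J_a(X_1)}-1\Bigr)+\Bigl(\frac1{J_a(X_2)}-1\Bigr).$$

*In particular, adding an independent summand does not increase $J_a$.*

PROOF. We first show that

$$\frac1{J_a(X)}-1=\min_f\frac{\operatorname{Var}f(X)+\operatorname{Var}f(X+a)}2,\tag{3.2}$$

the minimum being over bounded $f$ with $\mathbb E[f(X+a)-f(X)]=2$. Under the law $(v+\tau_av)/2$, the function $s=\nabla_av/(v+\tau_av)$ has mean zero, variance $J_a(X)$, and covariance $1$ with every such $f$. Under the same law, the variance of $f$ is one plus the expression being minimized. So (3.2) is the Cauchy–Schwarz inequality, with equality at $f=s/J_a(X)$.

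Take the minimizer $f$ for $X_1+X_2$. The functions $f_1(x)=\mathbb Ef(x+X_2)$ and $f_2(x)=\mathbb Ef(X_1+x)$ are admissible for $X_1$ and $X_2$, respectively. By orthogonality,

$$\operatorname{Var}f(X_1+X_2+b)\ge\operatorname{Var}f_1(X_1+b)+\operatorname{Var}f_2(X_2+b).$$

Averaging over $b\in\{0,a\}$ completes the proof. □

For $I\subset\{1,\dots,n\}$, write $W(I)=\sum_{i\in I}\xi_i$. Let $I_t$ contain each index independently with probability $t$, and set

$$\bar J_t(a)=\mathbb EJ_a(W(I_t)),\qquad\delta(a)=\bar J_{1/2}(a)^{1/2}.$$

Here and below, a functional of the law of $W(I)$ is computed for fixed $I$ and then averaged over the random set. If $p_i$ is the mass function of $W_i=W-\xi_i$, then

$$J_a(W)\le\delta(a)^2,\qquad\|\nabla_ap\|\le2\delta(a),\qquad\|\nabla_a\nabla_bp\|\le\|\nabla_a\nabla_bp_i\|\le8\delta(a)\delta(b).\tag{3.3}$$

For the last inequality, take $I=I_{1/2}$ and write $W_i=W(I\setminus\{i\})+W(I^c\setminus\{i\})$. Apply one difference to each factor of the convolution. Then use (3.1), the Cauchy–Schwarz inequality and the bound $\mathbb EJ_a(W(I\setminus\{i\}))\le2\delta(a)^2$, which holds because $\mathbb P(i\notin I)=1/2$.

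The following estimate is the key step. Controlling shifts by entropy increments is an idea from the theory of random walks; see [4]. We combine it with Lemma 3.1 to gain the factor $\log N$, which is what makes (1.3) sharp.

LEMMA 3.2. *For real $N\ge2$, let $\chi(a)=\delta(a)(\delta(a)\wedge N^{-1})$ and $D=\log(mN)/\log N$. Then*

$$\sum_a\nu(a)\chi(a)\le CD.$$

PROOF. Let $\operatorname{Ent}$ denote Shannon entropy. Suppose that $X$ is independent of $\xi_i$, and that $X$ and $X+\xi_i$ have mass functions $v$ and $w$. Then $\operatorname{Ent}(X+\xi_i)-\operatorname{Ent}(X)$ is the expected relative entropy of $\tau_{\xi_i}v$ with respect to $w$. It is therefore at least

$$\mathbb E\|\sqrt{\tau_{\xi_i}v}-\sqrt w\|_2^2\ge\tfrac12\mathbb E\|\sqrt{\tau_{\xi_i}v}-\sqrt{\tau_{\xi_i'}v}\|_2^2\ge\tfrac12\mathbb EJ_{H_i}(X).$$

Hence the polynomial $h(t)=\mathbb E\operatorname{Ent}(W(I_t))$ satisfies

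$$h'(t)=\sum_i\mathbb E\bigl[\operatorname{Ent}(W(I_t\cup\{i\}))-\operatorname{Ent}(W(I_t\setminus\{i\}))\bigr]\ge\Sigma(t):=\sum_a\nu(a)\bar J_t(a).$$

We have used the monotonicity in Lemma 3.1, which also shows that $\Sigma$ is nonincreasing.

Next we bound the total growth of $h$. The maximum entropy property of the normal law gives $h(1)\le\frac12\log(1+\sigma^2)+C$. Put $b_i=\frac12\mathbb P(H_i\ne0)$, so that $b_i\le1-\max_x\mathbb P(\xi_i=x)$ and $b:=\sum_ib_i\ge\sigma^2/(2m^2)$. By the Kolmogorov–Rogozin inequality [12],

$$\max_x\mathbb P(W(I)=x)^2\le\frac C{1+\sum_{i\in I}b_i}.$$

For $I=I_t$, the sum in the denominator has mean $tb$ and variance at most $tb$. By Chebyshev's inequality, the right side then has expectation at most $C/(1+tb)$. Entropy is at least minus the logarithm of the largest atom, so Jensen's inequality gives $h(t)\ge\frac12\log(1+tb)-C$. Thus

$$h(1)-h(t)\le\tfrac12\log(2m^2/t)+C.$$

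With $k=\lceil\log_2N\rceil$, it follows that $\sum_{j=1}^k2^{-j-1}\Sigma(2^{-j})\le C\log(mN)$. We may therefore fix $t\in\{2^{-1},\dots,2^{-k}\}$ such that

$$t\Sigma(t)\le CD.\tag{3.4}$$

Let $R=1/(2t)$, an integer not exceeding $N$. Assign each element of $I_{1/2}$ independently and uniformly to one of $R$ classes, so that each class is distributed as $I_t$. Fix $a$, and let $A$ be the average of $J_a$ over the $R$ class sums.

The values of $J_a$ for two different classes have nonpositive covariance. To see this, order the states of each index as "first class", "neither", "second class". One value is then nondecreasing in these independent states and the other is nonincreasing, so Harris's inequality applies. Hence $\mathbb EA=\bar J_t(a)$ and $\operatorname{Var}A\le\bar J_t(a)/R$.

By Lemma 3.1 and convexity, $1/J_a(W(I_{1/2}))\ge R(1/A-1)$, which is at least $R/(2A)$ when $A\le1/2$. If $\bar J_t(a)\le1/4$, Chebyshev's inequality now yields

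$$\chi(a)\le\delta(a)^2\le\frac{2\bar J_t(a)}R+\mathbb P(A>1/2)\le36t\bar J_t(a).$$

If $\bar J_t(a)>1/4$, then $\chi(a)\le1/N\le2t\le8t\bar J_t(a)$. Summing against $\nu$ and using (3.4) proves the lemma. □

For $K\ge1$ and $N\ge2$, define

$$G=\{1\le a\le K:\delta(a)\le1/N\},\qquad\theta^2=\frac1{\sigma^2}\sum_{a\notin G}a^2\nu(a),\qquad\mathcal G=\sum_{a\in G}a\nu(a)\nabla_a.$$

The estimate (3.6) below takes the place of the zero bias identity. It keeps each jump whole instead of dividing it into unit steps.

LEMMA 3.3. *With $D$ as in Lemma 3.2,*

$$\sum_{a\in G}\nu(a)\delta(a)^2\le CD,\qquad\theta^2\le\Lambda(K)+\frac{CK^2N^2D}{\sigma^2},\tag{3.5}$$

$$\|\mathcal Gp-r\|\le C(\sigma\theta+KD).\tag{3.6}$$

*If $\theta\le1/2$, there is also a positive integer $q\le m$ with*

$$\delta(q)\le C\sqrt D\,q/\sigma.\tag{3.7}$$

PROOF. We have $\chi=\delta^2$ on $G$, and $\chi(a)\ge N^{-2}$ for all other $a\le K$. So (3.5) follows from Lemma 3.2. If $\theta\le1/2$, then $\sum_{a\in G,\,a\le m}a^2\nu(a)\ge\sigma^2/4$, and comparison with the first bound in (3.5) gives (3.7).

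For (3.6), let $|f|\le1$ and write

$$\sum_xf(x)r(x)=\sum_i\mathbb E[(\xi_i-\xi_i')f(W)].$$

The variables $(\xi_i-\xi_i')\mathbf 1_{(H_i\notin G)}$ are independent and centered, with total variance $2\sigma^2\theta^2$. They contribute at most $\sqrt2\sigma\theta$. On exchanging $\xi_i$ and $\xi_i'$, the remaining part becomes

$$\frac12\sum_i\mathbb E\bigl[H_i\mathbf 1_{(H_i\in G)}\{f(W_i+\zeta_i+H_i)-f(W_i+\zeta_i)\}\bigr],\qquad\zeta_i=\xi_i\wedge\xi_i'.$$

If $\zeta_i$ is replaced by $\xi_i''$, this expression equals $\sum_xf(x)\mathcal Gp(x)$. By (3.3), the replacement costs at most

$$4K\sum_i\mathbb E\bigl[\mathbf 1_{(H_i\in G)}\delta(H_i)\delta(|\zeta_i-\xi_i''|)\bigr].$$

For $a\in G$ and any $b$, we have $\delta(a)\delta(b)\le\chi(a)+\chi(b)$, as one sees by considering which of $\delta(a),\delta(b)$ is larger. Also, $|\zeta_i-\xi_i''|$ is one of $|\xi_i-\xi_i''|$ and $|\xi_i'-\xi_i''|$, each distributed as $H_i$. The cost is therefore at most $24K\sum_a\nu(a)\chi(a)\le CKD$. □

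**4. Approximation theorems and their sharpness.** We begin with approximation by $\Psi(\mu,\sigma^2)$ itself. The first estimate below is a total variation counterpart of Mukhin's shift criterion for the local limit theorem (see [15]). The use of independent blocks to bound higher differences follows [2].

THEOREM 4.1. *Let $\omega=\max_{1\le a\le m}d_{\rm TV}(W,W+a)$. Then*

$$\tfrac12\omega-CL\le\varepsilon_1\le C(\omega+L).\tag{4.1}$$

*Moreover,*

$$\varepsilon_1\le C\bigl(L+e^{-cU/m^2}\bigr).\tag{4.2}$$

PROOF. We may assume $L\le1/16$. Then $1\le m\le2L\sigma$ by (2.1). Splitting according to whether $H_i\le\sigma/2$ gives $\sigma_i^2:=\operatorname{Var}\xi_i\le\sigma^2/8+2L\sigma^2\le\sigma^2/4$. By (2.4), $\omega\le2\varepsilon_1+Cm/\sigma$, which proves the lower bound.

Let $\phi_i$ be the characteristic function of $\xi_i-\mathbb E\xi_i$, and let $\phi=\prod_i\phi_i$. For $|t|\le1/m$,

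$$|\phi_j(t)|^2=\mathbb E\cos(tH_j)\le1-\tfrac13t^2\mathbb E[H_j^2\mathbf 1_{(H_j\le m)}],$$

so $\prod_{j\ne i}|\phi_j(t)|\le e^{-\sigma^2t^2/12}$. Let $\tilde\xi_i$ be a uniform point on the segment between $\xi_i$ and $\xi_i'$. Symmetrization gives the zero bias identity $\phi_i'(t)=-\frac t2\mathbb E[H_i^2e^{\mathrm it(\tilde\xi_i-\mathbb E\xi_i)}]$. Hence

$$|\phi_i'(t)+\sigma_i^2t\phi_i(t)|\le\frac{|t|}2\mathbb E\bigl[H_i^2|e^{\mathrm it\xi_i''}-e^{\mathrm it\tilde\xi_i}|\bigr]\le3|t|\mathbb E[H_i^2(1\wedge|t|H_i)].$$

In the last step we bounded both $H_i$ and $|\xi_i''-\tilde\xi_i|$ by the largest distance among $\xi_i,\xi_i',\xi_i''$. Summing over $i$,

$$|\phi'(t)+\sigma^2t\phi(t)|\le6L\sigma^2|t|(1+\sigma|t|)e^{-\sigma^2t^2/12},\qquad|t|\le1/m.$$

Integration with the factor $e^{\sigma^2t^2/2}$ shows that $z(t)=\phi(t)-e^{-\sigma^2t^2/2}$ satisfies, on the same interval,

$$|z(t)|+|z'(t)|/\sigma\le CLe^{-\sigma^2t^2/20}.\tag{4.3}$$

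Fix a smooth even function $\psi$ which equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. Let $k_m$ be the function on $\mathbf Z$ with Fourier transform $\psi(mt)$, $|t|\le\pi$. The inverse Fourier transform of $\psi$ decays rapidly, so

$$\sum_xk_m(x)=1,\qquad\sum_x(1+|x|/m)|k_m(x)|\le C.\tag{4.4}$$

Put $v=p*k_m-g$ on $\mathbf Z$, and $V(t)=\sum_xv(x)e^{\mathrm it(x-\mu)}$. By Poisson summation,

$$V(t)=\psi(mt)z(t)-(1-\psi(mt))e^{-\sigma^2t^2/2}-\sum_{j\ne0}e^{2\pi\mathrm ij\mu-\sigma^2(t+2\pi j)^2/2}.$$

The second term vanishes unless $\sigma|t|\ge1/(4L)$, and in the third we have $\sigma|t+2\pi j|\ge\pi\sigma|j|$ with $\sigma\ge1/(2L)$. So $V$ satisfies the bound (4.3) throughout $[-\pi,\pi]$. By the Cauchy–Schwarz inequality and Parseval's identity,

$$\|v\|^2\le C\sigma\int_{-\pi}^\pi\bigl(|V|^2+\sigma^{-2}|V'|^2\bigr)\,dt\le CL^2.$$

Together with (2.4), this yields

$$\varepsilon_1\le CL+\|p-p*k_m\|.\tag{4.5}$$

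Since $\|\nabla_xp\|\le2(1+|x|/m)\omega$, the upper bound in (4.1) follows from (4.4).

For (4.2), let $\mathcal Tv=v-v*k_{2m}$. By (4.4), $\|\mathcal Tv\|\le C_1m\|\nabla_1v\|$ for an absolute constant $C_1\ge1$. Since $\psi(2mt)(1-\psi(mt))=0$, the operator $\mathcal T$ fixes $p-p*k_m$. Iterating, we obtain for every $j\ge0$

$$\|p-p*k_m\|\le C(C_1m)^j\|\nabla_1^jp\|.$$

Put $B=(2eC_1m)^2$ and $j=\lfloor U/(B+1)\rfloor$. There are $j$ disjoint blocks of indices, each with $\sum u_i\ge B$. By (3.1), $1/J_1(\xi_i)-1\ge u_i$, so each block sum has $J_1\le1/B$ by Lemma 3.1. Applying one difference to each block gives $\|\nabla_1^jp\|\le(2/\sqrt B)^j$. The last term of (4.5) is thus at most $Ce^{-j}$. □

REMARK. By (2.1), (4.2) implies (1.2). Also, $d=d_{\rm TV}(W,W+1)$ satisfies $\omega\le md$ and $d\ge\max_xp(x)\ge c/(1+\sigma)$. So (4.1) gives $\varepsilon_1\le C\ell d$ and contains the first inequality of (1.1), though without the explicit constants and free choice of couplings in [10]. For summands uniform on $\{0,1,h\}$, the explicit bound $Ch/\sqrt n$ of (1.1) becomes $C(n^{-1/2}+e^{-cn/h^2})$.

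REMARK. The exponential term in (4.2) is optimal apart from the constants. Take $W=hB+B'$, where $h\ge3$, and $B\sim\operatorname{Bin}(k,1/2)$ and $B'\sim\operatorname{Bin}(k',1/2)$ are independent. Regard $W$ as a sum of $k+k'$ two-valued variables, so that $U=k'/2$. As $k\to\infty$, we have $L\to0$ and eventually $m=h$, while

$$2\rho_h\ge|\mathbb Ee^{2\pi\mathrm iW/h}|=\cos(\pi/h)^{k'}\ge e^{-CU/m^2}.$$

By (2.5), this bounds $\liminf2\varepsilon_1$ from below.

The next two theorems contain no smoothness term.

THEOREM 4.2. *For every $K\ge m$,*

$$\min_{q\le m}\varepsilon_q+\Bigl|\varepsilon_1-\max_{q\le m}\rho_q\Bigr|\le C\Bigl(\sqrt{\Lambda(K)}+\frac{mK}\sigma\Bigr).$$

*If each $\xi_i$ takes values in an interval of length $K$, the right side is at most $CK^2/\sigma$.*

PROOF. We may assume that $\sqrt{\Lambda(K)}+mK/\sigma$ is below a small absolute constant. By (2.5), it suffices to bound the first term. Apply Lemma 3.3 with $N=m+1$. Then $D\le2$ and $\theta\le\sqrt{\Lambda(K)}+CmK/\sigma\le1/2$. Choose $q\le m$ as in (3.7).

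Since $\nabla_{aq}-q\nabla_a=\sum_{j=0}^{q-1}\nabla_{ja}\nabla_a$ and $\|\nabla_{ja}v\|\le j\|\nabla_av\|$, (3.3) gives

$$\|\nabla_{aq}p-q\nabla_ap\|\le4q^2\delta(a)^2.$$

The same holds with $a$ and $q$ interchanged. Hence

$$\Bigl\|\nabla_ap-\frac aq\nabla_qp\Bigr\|\le4q\delta(a)^2+\frac{4a^2\delta(q)^2}q.$$

Multiply by $a\nu(a)$ and sum over $a\in G$. By (3.5) and (3.7),

$$\Bigl\|\mathcal Gp-(1-\theta^2)\frac{\sigma^2}q\nabla_qp\Bigr\|\le CKq.$$

As $\|\nabla_qp\|\le Cq/\sigma$, removing the factor $1-\theta^2$ costs at most $C\sigma\theta^2$. With (3.6), this gives $\|(\sigma^2/q)\nabla_qp-r\|\le C(\sigma\theta+Kq)$, and Lemma 2.2 completes the proof. □

For larger summands, a single jump need not serve as the modulus. We use a random sum of jumps instead, in the spirit of Maurey's empirical method.

THEOREM 4.3. *Let $1\le K\le\sigma/4$, and put*

$$\eta=\Bigl(\frac K\sigma\cdot\frac{\log\sigma}{\log(\sigma/K)}\Bigr)^{1/3}.$$

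*Then*

$$\min_{q\le2\eta\sigma}\varepsilon_q+\Bigl|\varepsilon_1-\max_{q\le2\eta\sigma}\rho_q\Bigr|\le C\bigl(\sqrt{\Lambda(K)}+\eta\bigr).$$

PROOF. We may assume that $\beta=\sqrt{\Lambda(K)}+\eta$ is below a small absolute constant, so that $m\le K$. Again it suffices to bound the first term. Apply Lemma 3.3 with $N=\sqrt{\sigma/K}$. Since $mN\le\sigma$, we obtain

$$KD\le2\eta^3\sigma,\qquad\theta\le C\beta,\qquad\|\mathcal Gp-r\|\le C\beta\sigma.\tag{4.6}$$

In particular, $\|\mathcal Gp\|\le C\sigma$.

Let $X_t$ be the compound Poisson process which starts at $0$ and jumps by $a\in G$ at rate $a\nu(a)$. Put $T=\eta/\sigma$. Then

$$\mathbb EX_T=(1-\theta^2)\eta\sigma,\qquad\operatorname{Var}X_T\le K\eta\sigma\le\eta^4\sigma^2.\tag{4.7}$$

So $X_T\in[\eta\sigma/2,2\eta\sigma]$ with probability at least $1/2$. Compensating the jumps, we can write

$$\nabla_{X_t}p=\int_0^t\tau_{X_s}\mathcal Gp\,ds+M_t,\tag{4.8}$$

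where $M_t(x)$ is a martingale for each $x$. We claim that

$$\Xi:=\sum_x\mathbb E\sup_{t\le T}|M_t(x)|\le C\eta^2.\tag{4.9}$$

First, $\Xi$ is finite, because the total jump rate is finite and each jump has norm at most $2$. By (4.8), the function $p^*(x)=\sup_{t\le T}p(x-X_t)$ satisfies $\mathbb E\|p^*\|\le C+\Xi$.

Split $\nabla_ap=v_a+w_a$, where $v_a=\nabla_ap\cdot\mathbf 1_{(\tau_ap\le2p)}$. Then $v_a$ vanishes wherever $p$ does. The definition of $J_a$ and (3.3) give

$$\|v_a^2/p\|\le6\delta(a)^2,\qquad\|w_a\|\le6\delta(a)^2.$$

Split $M=M^v+M^w$ correspondingly, and note that $T\sum_{a\in G}a\nu(a)\delta(a)^2\le CTKD\le C\eta^4$. Bounding $M^w$ by its total variation yields

$$\sum_x\mathbb E\sup_{t\le T}|M_t^w(x)|\le2T\sum_{a\in G}a\nu(a)\|w_a\|\le C\eta^4.$$

The predictable quadratic variation of $M^v(x)$ is continuous, and

$$\langle M^v(x)\rangle_T\le p^*(x)\int_0^T\sum_{a\in G}a\nu(a)\frac{v_a^2}p(x-X_t)\,dt.$$

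Lenglart's inequality ([11], Proposition IV.4.7) states that $\mathbb E\sup_{t\le T}|M_t^v(x)|\le3\mathbb E\langle M^v(x)\rangle_T^{1/2}$. The integral above, summed over $x$, is at most $C\eta^4$. By the Cauchy–Schwarz inequality,

$$\Xi\le C\eta^4+C\eta^2(C+\Xi)^{1/2}.$$

As $\Xi$ is finite, this proves (4.9).

It follows from (4.8) and (4.9) that $\mathbb E\|\nabla_{X_t}p\|\le C\eta$ for $t\le T$. The identity $\nabla_br(x)=(x-\mu)\nabla_bp(x)-bp(x-b)$ gives $\|\nabla_br\|_*\le\|\nabla_bp\|+b/\sigma$ for $b\ge0$. Using (4.6), we find

$$\mathbb E\|\tau_{X_t}\mathcal Gp-r\|_*\le\sigma^{-1}\|\mathcal Gp-r\|+\mathbb E\|\nabla_{X_t}r\|_*\le C\beta.$$

Also $\mathbb E\|M_T\|_*\le C\eta^2/\sigma=CT\eta$. Finally, $\|r\|_*\le1$, and $\mathbb E|X_T/\sigma^2-T|\le T(\theta^2+\eta)$ by (4.7). Substituting these bounds in (4.8) gives

$$\mathbb E\Bigl\|\nabla_{X_T}p-\frac{X_T}{\sigma^2}r\Bigr\|_*\le CT\beta.$$

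Hence some integer $q\in[\eta\sigma/2,2\eta\sigma]$ satisfies $\|\nabla_qp-(q/\sigma^2)r\|_*\le CT\beta$. Multiply by $\sigma^2/q\le2/T$ and apply Lemma 2.2. □

COROLLARY 4.4. *Consider a sequence of sums $W$ with $\sigma\to\infty$, and levels $K\ge1$ with $\Lambda(K)\to0$.*

(i) *If (1.3) holds, then $\varepsilon_q\to0$ for some sequence $q=o(\sigma)$. Moreover, $\varepsilon_1\to0$ if and only if $\rho_q\to0$ for every sequence $q=o(\sigma)$.*

(ii) *If $K\le\sigma^{1-\alpha}$ for a fixed $\alpha>0$, then $\varepsilon_1\to0$ if and only if $\max_{q\le m}\rho_q\to0$.*

PROOF. Condition (1.3) implies $\eta\to0$. So (i), and the necessity in (ii), follow from Theorem 4.3 and (2.5).

For sufficiency in (ii), translate $W$ by an integer so that $0\le\mu<1$. In the proof of Theorem 4.3 we now have $D\le2/\alpha$ and $\theta\to0$. By (3.7), some $q\le m$ satisfies $\|\nabla_qp\|=O(q/\sigma)$. That proof also gives $k$ with $q\le k=o(\sigma)$ and $\varepsilon_k\to0$. By (2.5), it suffices to show that $\rho_k\to0$.

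Let $F(x)=k\mathbb P(W\equiv x\bmod k)$. By (2.4), $\|p-gF\|\to0$. Let $g_0$ be the $\mathcal N(0,\sigma^2)$ density, and put $\Gamma(x)=\sum_{j\in\mathbf Z}qg_0(jq)F(x+jq)$. Compare $\Gamma(x)$ successively with $\sum_jq(gF)(x+jq)$, with $q\mathbb P(W\equiv x\bmod q)$, and with $1$. Since $F$ has average $1$ over any $k$ consecutive integers, this gives

$$\frac1k\sum_{x=0}^{k-1}|\Gamma(x)-1|\le\frac{Ck}\sigma+2\|p-gF\|+4\rho_q\to0.\tag{4.10}$$

Choose a $k$-periodic $f$ with $|f|\le1$, average zero and $\mathbb Ef(W)=\rho_k$. For real $s$, put $b_s=q\lfloor s\sigma/q\rfloor$ and $u(s)=\mathbb Ef(W+b_s)$. Then $|u|\le1$ and $|u(s)-u(s')|=O(|s-s'|+q/\sigma)$. So every subsequence has a further subsequence along which $u$ converges, locally uniformly, to a bounded continuous function $u_\infty$. By (4.10),

$$\sum_jqg_0(jq)u(s-jq/\sigma)=\frac1k\sum_{x=0}^{k-1}f(x+b_s)\Gamma(x)\to0.$$

Therefore $\int u_\infty(y)e^{-(s-y)^2/2}\,dy=0$ for all $s$. Uniqueness of Laplace transforms gives $u_\infty=0$, and so $\rho_k=u(0)\to0$. □

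One might hope that Corollary 4.4(i) holds under the ordinary Lindeberg condition, that is, with $K=o(\sigma)$. This is false, and the approximation fails exactly at the boundary of (1.3). In the examples below, the binomial variables are independent and are regarded as sums of indicators.

PROPOSITION 4.5. *There are sums with $\sigma\to\infty$ and summands in $[0,K]$, where $K\asymp\sigma\log\log\sigma/\log\sigma$, for which $\min_{q\le c\sigma}\varepsilon_q\ge c$.*

PROOF. For large $d$, let $M=2d+1$ and $K=2M^d$, and put

$$W=\sum_{j=1}^da_jB_j,\qquad a_j=M^d+M^{j-1},\qquad B_j\sim\operatorname{Bin}(d,1/2).$$

Then $\sigma\asymp dK$ and $\log\sigma\asymp d\log d$, so $K$ has the stated order. Reduction modulo $M,M^2,\dots,M^d$ shows that $\sum_jy_ja_j=0$ has no nonzero integer solution with all $|y_j|\le2d$. We claim that

$$d_{\rm TV}(W,W+b)\ge c\sqrt{b/\sigma},\qquad1\le b\le\sigma.\tag{4.11}$$

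If the distance is less than $1$, then $b=\sum_jy_ja_j$ for integers $|y_j|\le d$. By the preceding observation, the distance then equals $d_{\rm TV}(B,B+y)$, where $B=(B_1,\dots,B_d)$. The Euclidean norm of $y$ satisfies

$$|y|^2\ge\sum_j|y_j|\ge b/K\ge cdb/\sigma.$$

Put $z=y/\{|y|(|y|\vee\sqrt d)\}$. The variable $\langle z,B-\mathbb EB\rangle$ is symmetric with variance at most $1/4$. Replacing $B$ by $B+y$ shifts it by $\lambda=1\wedge(|y|/\sqrt d)$, which changes the expectation of its sine by at least $\frac78\sin\lambda$. This proves (4.11).

If $q$ divides $b$, then by (2.4) a shift by $b$ moves $\Pi_q$ by at most $Cb/\sigma$. Thus $2\varepsilon_q\ge c\sqrt{b/\sigma}-Cb/\sigma$. Every $q\le c_0\sigma$ has a multiple $b\in[c_0\sigma/2,c_0\sigma]$, and taking $c_0$ small completes the proof. □

The rate in Theorem 4.2 is also optimal, jointly in $K$ and $\sigma$.

PROPOSITION 4.6. *Let $W=KB+(K-1)B'$, where $B\sim\operatorname{Bin}(k,1/2)$ and $B'\sim\operatorname{Bin}(K^2,1/2)$. If $K$ and $\sigma/K^2$ exceed a suitable absolute constant, then $\min_{q\le K}\varepsilon_q\ge cK^2/\sigma$.*

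PROOF. Let $t_0=2\pi/K$. The characteristic function of $W$ at $t_0+s$ has modulus

$$A(s)=|\cos(Ks/2)|^k\,|\cos(\pi/K-(K-1)s/2)|^{K^2}.$$

For $|s|\le1/\sigma$, both factors are at least $c$. The first is even, and the logarithmic derivative of the second is at least $cK^2$. Hence $A(1/\sigma)-A(-1/\sigma)\ge cK^2/\sigma$.

For $\Pi_K$, the corresponding difference is at most $2K/\sigma$, because $|\mathbb Ee^{\mathrm i(t_0+s)KS}|$ is even in $s$ and $0\le Y<K$. This proves the bound for $q=K$.

For $q<K$, the characteristic function of $\Pi_q$ at $t_0$ has modulus at most

$$\frac{2d_{\rm TV}(S,S+1)}{|1-e^{\mathrm iqt_0}|}\le\frac{CK^2}\sigma,$$

whereas $A(0)\ge c$. So $\varepsilon_q\ge c$. □

Finally, even the criterion for $\varepsilon_1\to0$ in Corollary 4.4(i) fails under the Lindeberg condition alone.

PROPOSITION 4.7. *There are sums with $\sigma\to\infty$ and summands in $[0,K]$, where $K\asymp\sigma/\sqrt{\log\sigma}$, such that $\varepsilon_1\ge1/2$ although $\rho_q\to0$ for every sequence $q=o(\sigma)$.*

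PROOF. For large $d$, let $K=9^d$ and $V=\sum_{j=1}^d(K-3^{j-1})B_j$, where $B_j\sim\operatorname{Bin}(1,1/2)$. Let $M=\lfloor c_0K\sqrt d\,2^{-d}\rfloor$, and choose $x_1,\dots,x_M$ independently and uniformly from $\{0,\dots,K-1\}$. Given these points, let $W=V+\xi_0$, where $\xi_0$ is independent of $V$ and has their empirical distribution.

For every choice of the points, $\sigma\asymp\sigma_0:=K\sqrt d$, and $W$ takes at most $c_0\sigma_0$ values. The atoms of $\Pi_1$ are at most $C/\sigma$, so $\varepsilon_1\ge1/2$ for a small absolute constant $c_0$.

Let $K\le q\le\sigma_0$, and let $V'$ be an independent copy of $V$. The value of $V-V'$ determines all the differences $B_j-B_j'$, and at least $|V-V'|/K$ of them are nonzero. So $\mathbb P(V-V'=y)\le2^{-d-|y|/K}$, and $\mathbb P(V\equiv V'\bmod q)\le3\cdot2^{-d}$.

The law of $W\bmod q$ is an average of $M$ independent random translates of the law of $V\bmod q$. By the Cauchy–Schwarz inequality, its expected distance from its mean is at most

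$$(3q2^{-d}/M)^{1/2}\le C\sqrt{q/\sigma_0}.$$

That mean is the law of $V+x_1$ modulo $q$. Now $V+x_1$ is within $3^{-d}$ in total variation of $K\sum_jB_j+x_1$, whose mass function is unimodal and bounded by $C/\sigma_0$. The mean is therefore within $3^{-d}+Cq/\sigma_0$ of uniform, and $\mathbb E\rho_q\le C\sqrt{q/\sigma_0}$.

Changing one point changes $\rho_q$ by at most $1/M$. The bounded differences inequality gives $\mathbb P(\rho_q>\mathbb E\rho_q+1/d)\le e^{-2M/d^2}$. As $M\ge4^d$, some choice of the points has $\rho_q\le C\sqrt{q/\sigma_0}$ for all $K\le q\le\sigma_0$. Each $q<K$ has a multiple $q'\in[K,2K]$, and then $\rho_q\le\rho_{q'}\le Cd^{-1/4}$. □

REMARK. Two questions remain open. We do not claim that the exponent $1/3$ in Theorem 4.3 is optimal. Also, although (1.3) is the exact range for approximation by $\Pi_q$, the criterion for $\varepsilon_1\to0$ might hold somewhat beyond it; its threshold lies between $\sigma\log\log\sigma/\log\sigma$ and $\sigma/\sqrt{\log\sigma}$.

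## REFERENCES

[1] Ball, K. M. and Gárgyán, B. (2026). On the discrete Fisher information. arXiv:2610.19076.

[2] Barbour, A. D. and Čekanavičius, V. (2002). Total variation asymptotics for sums of independent integer random variables. *Ann. Probab.* **30** 509–545.

[3] Barbour, A. D. and Xia, A. (1999). Poisson perturbations. *ESAIM Probab. Statist.* **3** 131–150.

[4] Benjamini, I., Duminil-Copin, H., Kozma, G. and Yadin, A. (2015). Disorder, entropy and harmonic functions. *Ann. Probab.* **43** 2332–2373.

[5] Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method.* Springer, Heidelberg.

[6] Daskalakis, C., Diakonikolas, I., O'Donnell, R., Servedio, R. A. and Tan, L.-Y. (2013). Learning sums of independent integer random variables. In *Proc. 54th IEEE Symposium on Foundations of Computer Science* 217–226.

[7] De, A., Long, P. M. and Servedio, R. A. (2018). Learning sums of independent random variables with sparse collective support. arXiv:1807.07013.

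[8] Dolgopyat, D. and Hafouta, Y. (2020). Edgeworth expansions for independent bounded integer valued random variables. arXiv:2011.14852.

[9] Fang, X. (2014). Discretized normal approximation by Stein's method. *Bernoulli* **20** 1404–1431.

[10] Goldstein, L. and Xia, A. (2006). Zero biasing and a discrete central limit theorem. *Ann. Probab.* **34** 1782–1806.

[11] Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

[12] Rogozin, B. A. (1961). An estimate for concentration functions. *Theory Probab. Appl.* **6** 94–97.

[13] Röllin, A. (2008). Symmetric and centered binomial approximation of sums of locally dependent random variables. *Electron. J. Probab.* **13** 756–776.

[14] Stam, A. J. (1959). Some inequalities satisfied by the quantities of information of Fisher and Shannon. *Information and Control* **2** 101–112.

[15] Szewczak, Z. and Weber, M. (2022). Classical and almost sure local limit theorems. arXiv:2208.02700.
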